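\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fk}{{\rm k}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}
\title[Curtis-Tits amalgams]{An elementary proof of the classification of Curtis-Tits amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok and Hoffman classified the non-collapsing Curtis-Tits amalgams over a field $\fk$ with at least four elements whose diagram is simply laced and has no triangles. Their invariant is a homomorphism from the fundamental group of the diagram to $\ZZ_2\times\Aut(\fk)$. We give a short proof of this theorem that uses neither graphs of groups nor buildings. Two matrix computations show that the homomorphism determines the amalgam. To see that every homomorphism yields a non-collapsing amalgam, we let the amalgam act on the Kac-Moody algebra of the universal cover of the diagram. Orientable and non-orientable amalgams are treated alike.
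\end{abstract}
\maketitle

\section{Introduction}
A simply laced Dynkin diagram determines a Kac-Moody Lie algebra. Extending the construction of Chevalley \cite{Che}, Tits \cite{Ti87} attached to this algebra a group over every field. The Curtis-Tits theorem, in the form due to Abramenko and M\"uhlherr \cite{AM}, recovers such a group from an amalgam of subgroups of rank one and two. The same subgroups can also be glued together in other ways. Which gluings occur inside some group, and when are two of them isomorphic?

Blok and Hoffman \cite{BH} studied this question in the following setting. Let $\fk$ be a commutative field and $\Gamma$ a finite connected simple graph with base vertex $i_0$. A \emph{CT-structure} is an amalgam with a group $\SL_2(\fk)$ at each vertex, in which adjacent groups are the two diagonal $2\times2$ blocks of an $\SL_3(\fk)$ and non-adjacent groups commute. It is required to have a non-trivial completion. We call it \emph{based} if the group at $i_0$, together with its distinguished torus, is held fixed. Section~\ref{sec:CT} contains the full definitions. We prove the main theorem of \cite{BH} in the following form.

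\begin{mainthm}\label{main}
Suppose that $\Gamma$ has no triangles and that $|\fk|\ge4$. The isomorphism classes of based CT-structures over $\fk$ with diagram $\Gamma$ are in natural bijection with the homomorphisms
\[
\Phi\colon\pi(\Gamma,i_0)\to\ZZ_2\times\Aut(\fk).
\]
Every CT-structure is isomorphic to a based one, and two homomorphisms give isomorphic unbased CT-structures exactly when they are conjugate under $\ZZ_2\times\Aut(\fk)$.
\end{mainthm}

Here $\pi(\Gamma,i_0)$ is the fundamental group. If $\Aut(\fk)$ is abelian, as it is for finite fields, the based and unbased classifications coincide and we get the statement of \cite{BH} literally. For general $\fk$ that statement has to be read in the based sense, or up to conjugacy, because applying one field automorphism to all groups of the amalgam conjugates $\Phi$. For instance, if $\Gamma$ is a square and $\fk$ is the splitting field of $x^3-2$ over $\QQ$, there are twelve homomorphisms but six unbased classes.

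The theorem has a uniqueness half and an existence half. In \cite{BH} uniqueness is obtained from the Bass-Serre theory of a graph of automorphism groups. Later treatments use coefficient systems and their cohomology \cite{BHcoh,BHS}; the paper \cite{BHS} covers all finite fields and $3$-spherical diagrams. We keep two ideas from this work. One is that each vertex group has a distinguished torus, which goes back to Bennett and Shpectorov \cite{BS} and Dunlap \cite{Dun}. The other is to describe an amalgam by twisting the standard inclusion maps. A single extension criterion, Lemma~\ref{lem:edge}, then leaves only a familiar fact about labelled graphs.

The larger simplification concerns existence, that is, the claim that none of the amalgams on the list collapses. For orientable amalgams, those where $\Phi$ takes values in $\Aut(\fk)$, this is deduced in \cite{BH} from the classification of Moufang foundations and their integration to twin buildings, due to Tits \cite{Ti92} and M\"uhlherr \cite{Mu}. The general non-orientable case is not treated in \cite{BH}. It was reduced to the orientable one in \cite{BHgroups} by means of a double cover of $\Gamma$; see also \cite{BHreal}. We borrow the passage to a cover from M\"uhlherr, whose buildings arise as fixed point structures, and the product over a fibre from the elements $xx^\theta$ of Blok and Hoffman. Our observation is that infinite products over the fibres of the universal cover make sense as automorphisms of a Lie algebra. This gives all the completions by one formula, with no appeal to foundations, buildings, Kac-Moody groups or the Curtis-Tits theorem.

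Apart from standard facts on $\SL_3$, $\fsl_3$ and fundamental groups of graphs, we quote only two results: the description of $\Aut(\SL_2(\fk))$, and the fact that the Chevalley-Serre relations do not force the generators to vanish.

Section~\ref{sec:CT} sets up CT-structures and carries out the two matrix computations. Section~\ref{sec:labels} proves uniqueness. Section~\ref{sec:completions} proves existence and concludes the proof of Theorem~\ref{main}.

\section{CT-structures}\label{sec:CT}
From now on $|\fk|\ge4$, and $\Gamma$ is a finite connected simple graph without triangles, with vertex set $I$. There is nothing to classify if $|I|=1$, so we assume $|I|\ge2$. Maps are composed from right to left.

Put $S=\SL_2(\fk)$ and $L=\SL_3(\fk)$, and let $D$ be the diagonal subgroup of $S$. We write $E_{mn}$ for the matrix units. Define $\lambda,\rho\colon S\to L$ by
\[
\lambda(g)=\begin{pmatrix}g&0\\0&1\end{pmatrix},\qquad
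\rho(g)=\begin{pmatrix}1&0\\0&g\end{pmatrix}.
\]
Their images generate $L$. Let $\omega$ denote transpose-inverse. The group
\[
A=\langle\omega\rangle\times\Aut(\fk)\cong\ZZ_2\times\Aut(\fk)
\]
acts on $S$ and on $L$, and these actions commute with $\lambda$ and $\rho$. If $J$ is the antidiagonal matrix with entries $1,-1,1$, then the automorphism $\kappa\colon g\mapsto J\omega(g)J$ of $L$ satisfies $\kappa\lambda=\rho$ and $\kappa\rho=\lambda$.

\begin{definition}
Two subgroups of a group form a \emph{standard pair} if some isomorphism of that group with $L$ carries them to $\lambda(S)$ and $\rho(S)$. Because of $\kappa$, their order is immaterial.
\end{definition}

A matrix normalizing $\lambda(S)$ or $\rho(S)$ preserves the unique line and the unique plane invariant under that group. Diagonal matrices normalize both groups. Hence
\begin{equation}\label{eq:tori}
N_{\lambda(S)}(\rho(S))=\lambda(D),\qquad N_{\rho(S)}(\lambda(S))=\rho(D).
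\end{equation}

\begin{definition}
An \emph{amalgam} over $I$ consists of groups $G_i$ and $G_{i,j}=G_{j,i}$ and monomorphisms $\varphi_{i,j}\colon G_i\to G_{i,j}$, for distinct $i,j\in I$. A \emph{completion} in a group $G$ consists of homomorphisms $\chi_i\colon G_i\to G$ and $\chi_{i,j}=\chi_{j,i}\colon G_{i,j}\to G$ with $\chi_{i,j}\varphi_{i,j}=\chi_i$. It is \emph{non-trivial} if not all of these maps are trivial. An amalgam with a non-trivial completion is \emph{non-collapsing}.
\end{definition}

\begin{definition}
A \emph{CT-structure} with diagram $\Gamma$ is a non-collapsing amalgam with $G_i\cong S$ for all $i$, such that for distinct $i,j$:
\begin{enumerate}
\item[(CT1)] if $i,j$ are adjacent, the images of $G_i$ and $G_j$ form a standard pair in $G_{i,j}$;
\item[(CT2)] otherwise $G_{i,j}$ is the direct product of these images.
\end{enumerate}
\end{definition}

In \cite{BH} condition (CT2) speaks of a central product. We take it to be direct, as Blok and Hoffman do when they restate their theorem in \cite{BHgroups}. Remark~\ref{rem:central} deals with the other central products.

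We use the theorem of Schreier and van der Waerden \cite{SW} (see also \cite{OM}) that
\begin{equation}\label{eq:aut}
\Aut(S)=\PGL_2(\fk)\rtimes\Aut(\fk),
\end{equation}
where the first factor acts by conjugation and the second entrywise.

For a neighbour $j$ of $i$, let $D_i^j$ be the group of elements of $G_i$ whose image in $G_{i,j}$ normalizes the image of $G_j$.

\begin{lemma}\label{lem:torus}
In a non-trivial completion of a CT-structure every $\chi_i$ is injective. The group $D_i=D_i^j$ does not depend on the neighbour $j$.
\end{lemma}

\begin{proof}
Proper normal subgroups of $L$ consist of scalars, so they meet $\lambda(S)$ trivially. Hence if $\chi_i$ is not injective, then $\chi_{i,j}$, $\chi_i$ and $\chi_j$ are trivial for every neighbour $j$. By connectedness the whole completion would be trivial. We may therefore regard the $G_i$ as subgroups of one group.

Choose $t\in\fk\setminus\{0,1,-1\}$. For a neighbour $j$ of $i$, identify $G_{i,j}$ with $L$ so that $G_i$ and $G_j$ become $\lambda(S)$ and $\rho(S)$. This also identifies $G_i$ with $S$. The element $\diag(1,t,t^{-1})$ of $G_j$ normalizes $G_i$ and induces on it the automorphism $c_j$ given by conjugation with $\diag(1,t)$. By \eqref{eq:tori}, the fixed group of $c_j$ is $D_i^j$.

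Let $l$ be another neighbour of $i$. As $\Gamma$ has no triangles, $G_j$ commutes with $G_l$, so $c_j$ commutes with $c_l$. Work in the coordinates on $G_i$ given by $j$. Since $\PGL_2(\fk)$ is normal in $\Aut(S)$, the automorphism $c_l$ is conjugation by a matrix in these coordinates too. This matrix conjugates $\diag(1,t)$ to $\mu\diag(1,t)$ for some scalar $\mu$. Comparing eigenvalues gives $\mu=1$, because $t^2\ne1$. So the matrix is diagonal, and $c_l$ fixes $D_i^j$ pointwise. Thus $D_i^j\le D_i^l$, and equality follows by symmetry.
\end{proof}

\subsection{Morphisms}
As in \cite{BH,BHS}, we classify up to isomorphisms that induce the identity on the diagram.

\begin{definition}
An \emph{isomorphism} of amalgams $\cA\to\cA'$ is a family of isomorphisms $\psi_i\colon G_i\to G'_i$ and $\psi_{i,j}=\psi_{j,i}\colon G_{i,j}\to G'_{i,j}$ with $\psi_{i,j}\varphi_{i,j}=\varphi'_{i,j}\psi_i$. A CT-structure is \emph{based} if $G_{i_0}=S$ and $D_{i_0}=D$. An isomorphism is \emph{based} if $\psi_{i_0}$ is the identity. Based structures are classified up to based isomorphism.
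\end{definition}

\subsection{Automorphisms of a standard pair}
Let $N$ be the stabilizer of $D$ in $\Aut(S)$, and let $T$ be the diagonal subgroup of $\PGL_2(\fk)$. Since $D$ contains a non-scalar matrix, only monomial matrices normalize it. On $S$, the map $\omega$ is conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. So \eqref{eq:aut} gives $N=T\rtimes A$. We write $\alpha\mapsto[\alpha]$ for the projection $N\to A$.

Say that a pair $(\alpha,\beta)$ of automorphisms of $S$ \emph{extends} if there is $\theta\in\Aut(L)$ with $\theta\lambda=\lambda\alpha$ and $\theta\rho=\rho\beta$. The pairs that extend form a group.

\begin{lemma}\label{lem:edge}
The pair $(\alpha,\beta)$ extends if and only if $\alpha,\beta\in N$ and $[\alpha]=[\beta]$.
\end{lemma}

\begin{proof}
Conjugations by the matrices $\diag(r,1,s)$ extend all pairs in $T\times T$, and the action of $a\in A$ on $L$ extends $(a,a)$. So the condition is sufficient.

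Conversely, let $(\alpha,\beta)$ extend. Then $\alpha,\beta\in N$ by \eqref{eq:tori}. Multiplying by the pairs just found, we see that $(1,b)$ extends to some $\theta$, where $b=[\alpha]^{-1}[\beta]\in A$. Apply $\theta$ to the commutator relations
\[
[1+sE_{12},\,1+E_{23}]=1+sE_{13}=[1+E_{12},\,1+sE_{23}]\qquad(s\in\fk).
\]
If $b\notin\Aut(\fk)$, then $\theta(1+E_{23})=1-E_{32}$ commutes with $1+E_{12}$, so $\theta$ kills $1+E_{13}$, which is absurd. Hence $b\in\Aut(\fk)$. Now $\theta$ fixes the left side and sends the right side to $1+b(s)E_{13}$. Therefore $b=1$.
\end{proof}

\section{Labellings of the diagram}\label{sec:labels}
Choose a direction on each edge of $\Gamma$, and call the resulting ordered pairs \emph{arrows}.

\begin{definition}
A \emph{labelling} $\delta$ assigns to each ordered pair of adjacent vertices an element $\delta_{i,j}\in A$, with $\delta_{j,i}=\delta_{i,j}^{-1}$. The amalgam $\cA_\delta$ has $G_i=S$ for all $i$, and for each arrow $(i,j)$ it has
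\[
G_{i,j}=L,\qquad\varphi_{i,j}=\lambda,\qquad\varphi_{j,i}=\rho\,\delta_{i,j}.
\]
For non-adjacent $i,j$ it has $G_{i,j}=S\times S$ with the two natural inclusions.
\end{definition}

The directions do not matter. Indeed, the automorphism $\delta_{j,i}\kappa$ of $L$ turns the pair of maps $(\lambda,\rho\delta_{i,j})$ into $(\rho\delta_{j,i},\lambda)$, which is the pair prescribed by the opposite arrow. Note also that $D_i^j=D$ in $\cA_\delta$.

\begin{proposition}\label{prop:normal}
\leavevmode
\begin{enumerate}
\item[(a)] Every CT-structure is isomorphic to some $\cA_\delta$. For a based structure the isomorphism can be chosen based.
\item[(b)] The amalgams $\cA_\delta$ and $\cA_{\delta'}$ are isomorphic if and only if there are $a_i\in A$ with
\begin{equation}\label{eq:switch}
\delta'_{i,j}=a_i\,\delta_{i,j}\,a_j^{-1}\quad\text{for all adjacent }i,j.
\end{equation}
There is a based isomorphism if and only if one can take $a_{i_0}=1$.
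\end{enumerate}
\end{proposition}

\begin{proof}
Isomorphisms of the factors always extend to a direct product, so only the arrows need attention.

(a) Using Lemma~\ref{lem:torus}, identify each $(G_i,D_i)$ with $(S,D)$, by the identity at $i_0$ in the based case. For an arrow $(i,j)$, identify $G_{i,j}$ with $L$ so that $\varphi_{i,j}=\lambda\alpha$ and $\varphi_{j,i}=\rho\beta$ with $\alpha,\beta\in\Aut(S)$. By \eqref{eq:tori} we have $\alpha,\beta\in N$. Put $\delta_{i,j}=[\alpha]^{-1}[\beta]$. By Lemma~\ref{lem:edge} the pair $(\alpha^{-1},\delta_{i,j}\beta^{-1})$ extends to some $\theta$. Then $\theta\varphi_{i,j}=\lambda$ and $\theta\varphi_{j,i}=\rho\delta_{i,j}$.

(b) Automorphisms $\psi_i$ of $S$ are part of an isomorphism $\cA_\delta\to\cA_{\delta'}$ exactly when $(\psi_i,\delta'_{i,j}\psi_j\delta_{i,j}^{-1})$ extends for every arrow $(i,j)$. By Lemma~\ref{lem:edge}, this says that all $\psi_i$ lie in $N$ and that the elements $a_i=[\psi_i]$ satisfy \eqref{eq:switch}. Given a solution of \eqref{eq:switch}, we may take $\psi_i=a_i$.
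\end{proof}

\subsection{The fundamental group}
For a path $\gamma=(i_0,i_1,\dots,i_n)$ in $\Gamma$, possibly with repeated vertices, put
\[
\delta(\gamma)=\delta_{i_0,i_1}\delta_{i_1,i_2}\cdots\delta_{i_{n-1},i_n}.
\]
Backtracking does not change this product, so on closed paths it defines a homomorphism $\Phi_\delta\colon\pi(\Gamma,i_0)\to A$. The next lemma is standard in the theory of voltage graphs; compare \cite{GT}.

\begin{lemma}\label{lem:pi}
Every homomorphism $\Phi\colon\pi(\Gamma,i_0)\to A$ equals some $\Phi_\delta$. For $a\in A$, the equations \eqref{eq:switch} have a solution with $a_{i_0}=a$ if and only if $\Phi_{\delta'}=a\Phi_\delta a^{-1}$.
\end{lemma}

\begin{proof}
The arrows outside a spanning tree correspond to free generators of $\pi(\Gamma,i_0)$. Label them by the values of $\Phi$, and label the tree by $1$. Then $\Phi_\delta=\Phi$.

Multiplying \eqref{eq:switch} along a closed path gives $\Phi_{\delta'}=a_{i_0}\Phi_\delta a_{i_0}^{-1}$. Conversely, if $\Phi_{\delta'}=a\Phi_\delta a^{-1}$, then $a_i=\delta'(\gamma)^{-1}a\,\delta(\gamma)$ is the same for all paths $\gamma$ from $i_0$ to $i$. These elements satisfy \eqref{eq:switch}, and $a_{i_0}=a$.
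\end{proof}

\section{Twists of the split Kac-Moody action}\label{sec:completions}
It remains to show that no $\cA_\delta$ collapses. Let $p\colon\Delta\to\Gamma$ be the universal cover. The vertices of $\Delta$ are the paths without backtracking that start at $i_0$, and $p$ takes a path to its endpoint. Thus $\Delta$ is a locally finite tree. We lift the arrows of $\Gamma$ to $\Delta$, and call two vertices \emph{distant} if they are neither equal nor adjacent.

We first let the untwisted amalgam of $\Delta$ act on a Lie algebra. This is the adjoint construction of Chevalley and Tits \cite{Che,Ti87}, and we prove the part of it that we need.

\begin{lemma}\label{lem:split}
There are a Lie algebra $\fg_\fk$ over $\fk$ generated by elements $e_u,f_u$ $(u\in\Delta)$, homomorphisms $\iota_u\colon S\to\Aut(\fg_\fk)$, and for each arrow $(u,v)$ a homomorphism $\iota_{u,v}\colon L\to\Aut(\fg_\fk)$, such that:
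\begin{enumerate}
\item[(a)] $\iota_{u,v}\lambda=\iota_u$ and $\iota_{u,v}\rho=\iota_v$;
\item[(b)] if $u,w$ are distant, $\iota_u(S)$ commutes with $\iota_w(S)$ and fixes $e_w,f_w$;
\item[(c)] $\iota_u(S)$ does not fix $f_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_{uw}=2,-1,0$ according as $u,w$ are equal, adjacent or distant. Let $\fg$ be the Lie algebra over $\QQ$ with generators $e_u,f_u,h_u$ and relations
\begin{gather*}
[h_u,h_w]=0,\qquad[e_u,f_u]=h_u,\\
[h_u,e_w]=c_{uw}e_w,\qquad[h_u,f_w]=-c_{uw}f_w,\\
[e_u,f_w]=(\ad e_u)^{1-c_{uw}}e_w=(\ad f_u)^{1-c_{uw}}f_w=0\quad(u\ne w).
\end{gather*}
For any finite set of vertices, these relations are satisfied by non-zero elements of the corresponding Kac-Moody algebra \cite[\S\S1.2, 1.3, 3.3]{Kac}. An equation $e_u=0$ in $\fg$ would follow from finitely many relations, so $e_u\ne0$.

Grade $\fg$ by the free abelian group on the vertices, with $\deg e_u=u=-\deg f_u$. Let $\fg_\ZZ$ be the Lie subring generated by all $e_u,f_u$, and put $\fg_\fk=\fg_\ZZ\otimes_\ZZ\fk$. The ring $\fg_\ZZ$ is spanned by the $h_u$, the Lie monomials in the $e_u$ and the Lie monomials in the $f_u$, since their $\ZZ$-span is stable under all $\ad e_u$ and $\ad f_u$. Its component of degree $u$ is therefore $\ZZ e_u$, and $e_u$ remains non-zero in $\fg_\fk$.

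The derivation $\ad e_u$ is nilpotent on each generator, hence locally nilpotent. For an indeterminate $t$, the automorphism $\exp(t\ad e_u)$ of $\fg[t]$ acts by
\begin{equation}\label{eq:exp}
f_u\mapsto f_u+th_u-t^2e_u,\qquad e_w\mapsto e_w+t[e_u,e_w],
\end{equation}
and it fixes $f_w$ for $w\ne u$. So it and its inverse preserve $\fg_\ZZ[t]$. Specializing $t$ to $s\in\fk$ gives an automorphism $X_u(s)$ of $\fg_\fk$, with inverse $X_u(-s)$. Define $Y_u(s)$ from $f_u$ in the same way.

Let $(u,v)$ be an arrow. We claim that
\begin{equation}\label{eq:assign}
\begin{aligned}
1+sE_{12}&\mapsto X_u(s),&\qquad 1+sE_{21}&\mapsto Y_u(s),\\
1+sE_{23}&\mapsto X_v(s),&1+sE_{32}&\mapsto Y_v(s)
\end{aligned}
\end{equation}
defines a homomorphism $\iota_{u,v}$ on $L$. These matrices generate $L$. So it suffices to show that a word in them which is trivial in $L$ is sent to an automorphism fixing every $e_w$ and $f_w$.

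By Serre's presentation \cite[\S18.3]{Hum}, sending $E_{12},E_{21},E_{23},E_{32}$ to $e_u,f_u,e_v,f_v$ defines a homomorphism $\fsl_3(\QQ)\to\fg$. It maps $\fsl_3(\ZZ)$ into $\fg_\ZZ$. For $w\ne u,v$, the relations above say that $f_w$ has weight $(m,n)=(-c_{uw},-c_{vw})$ and is killed by the operators $\ad e_u$, $\ad e_v$, $(\ad f_u)^{m+1}$ and $(\ad f_v)^{n+1}$. These are defining relations for the irreducible $\fsl_3$-module of highest weight $(m,n)$ \cite[\S21.4]{Hum}. As $\Delta$ is a tree, $(m,n)$ is $(0,0)$, $(1,0)$ or $(0,1)$. So $f_w$ is a highest weight vector of a trivial, natural or dual natural module. By symmetry, $e_w$ is a lowest weight vector of such a module.

Consequently each generator $e_w$ or $f_w$, now including $w=u,v$, lies in the image of an $\fsl_3(\ZZ)$-module map $M\to\fg_\ZZ$, where $M$ is one of
\[
\ZZ,\qquad\ZZ^3,\qquad(\ZZ^3)^*,\qquad\fsl_3(\ZZ).
\]
Both modules are torsion-free, so the map commutes with the exponentials in $t$. Hence $M\otimes\fk\to\fg_\fk$ intertwines the usual action on $M\otimes\fk$ of each matrix in \eqref{eq:assign} with the automorphism assigned to it. A word that is trivial in $L$ acts trivially on $M\otimes\fk$, and the claim follows.

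By \eqref{eq:assign}, the maps $\iota_{u,v}\lambda$ and $\iota_{u,v}\rho$ send $1+sE_{12},1+sE_{21}\in S$ to $X_w(s),Y_w(s)$, with $w=u$ and $w=v$ respectively. So (a) defines the $\iota_w$ unambiguously. Part (b) holds because $e_u,f_u$ commute with $e_w,f_w$ in $\fg$ when $u,w$ are distant. Part (c) follows from \eqref{eq:exp}, since $X_u(1)f_u$ has the non-zero component $-e_u$ in degree $u$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every $\cA_\delta$ has a non-trivial completion in $\Aut(\fg_\fk)$.
\end{proposition}

\begin{proof}
A vertex $u$ of $\Delta$ is a path in $\Gamma$, so it has a label $a_u=\delta(u)\in A$. If $(u,v)$ lies over $(i,j)$, then $a_v=a_u\delta_{i,j}$. For a vertex $i$ and an arrow $(i,j)$ of $\Gamma$, put
\begin{align*}
\chi_i(g)&=\prod_{u\text{ over }i}\iota_u(a_u(g))&&(g\in S),\\
\chi_{i,j}(g)&=\prod_{(u,v)\text{ over }(i,j)}\iota_{u,v}(a_u(g))&&(g\in L).
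\end{align*}

We check that these products make sense. Distinct vertices over $i$ are distant. The arrows over $(i,j)$ match the fibre of $i$ bijectively with the fibre of $j$, and no other edge joins these fibres. Since $\iota_{u,v}(L)$ is generated by $\iota_u(S)$ and $\iota_v(S)$, Lemma~\ref{lem:split}(b) shows that in each product the factors lie in pairwise commuting groups. An element of $\fg_\fk$ involves finitely many generators, and $\Delta$ is locally finite. So, again by (b), all but finitely many of these groups fix the element. On any finite subset of $\fg_\fk$, all sufficiently large finite subproducts therefore agree, and we define the product by their common value. The finite subproducts are homomorphisms into $\Aut(\fg_\fk)$, and hence so are $\chi_i$ and $\chi_{i,j}$.

For $(u,v)$ over $(i,j)$, Lemma~\ref{lem:split}(a) gives
\[
\iota_{u,v}\,a_u\,\lambda=\iota_u\,a_u,\qquad
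\iota_{u,v}\,a_u\,\rho\,\delta_{i,j}=\iota_v\,a_u\,\delta_{i,j}=\iota_v\,a_v.
\]
Taking products, we get $\chi_{i,j}\lambda=\chi_i$ and $\chi_{i,j}\rho\delta_{i,j}=\chi_j$. If $i,j$ are distant, then every vertex over $i$ is distant from every vertex over $j$. So $\chi_i(S)$ commutes with $\chi_j(S)$, and this defines $\chi_{i,j}$ on $S\times S$. We have obtained a completion.

Finally, let $u$ lie over $i$. The factors at the other vertices over $i$ fix $f_u$, so $\chi_i(g)f_u=\iota_u(a_u(g))f_u$. By Lemma~\ref{lem:split}(c), $\chi_i$ is non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:exist} every $\cA_\delta$ is a based CT-structure. By Proposition~\ref{prop:normal}(a) these structures represent all isomorphism classes, based or not. Proposition~\ref{prop:normal}(b) and Lemma~\ref{lem:pi} show that $\cA_\delta\mapsto\Phi_\delta$ induces a bijection from based classes to homomorphisms, and from unbased classes to conjugacy classes of homomorphisms. In particular, the homomorphism attached to a based structure does not depend on the coordinates used to find $\delta$. We saw in Section~\ref{sec:labels} that it does not depend on the arrows either.
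\end{proof}

We close by checking that the proof also covers the other formulations of the theorem.

\begin{remark}
In \cite{BHgroups} the theorem is restated with \emph{property (D)}, the independence of $D_i^j$ from $j$, in place of non-collapse. Proposition~\ref{prop:normal}(a) uses non-collapse only through this property. So Lemma~\ref{lem:torus} and Proposition~\ref{prop:exist} show that the two hypotheses are equivalent.
\end{remark}

\begin{remark}\label{rem:central}
Suppose that $\fk$ does not have characteristic $2$, and let $z=-1\in S$. Fix a set $P$ of distant pairs in $\Gamma$. For $\{i,j\}\in P$, replace the direct product in (CT2) by its quotient by $\langle(z,z)\rangle$. Sections~\ref{sec:CT} and~\ref{sec:labels} are unaffected, since every automorphism of $S$ fixes $z$.

Suppose that for some $\{i,j\}\in P$ a vertex $l$ is adjacent to $i$ but not to $j$. In a non-trivial completion, the common central involution of $G_i$ and $G_j$ would both centralize $G_l$ and act on it as $\diag(1,-1)$. As $\chi_l$ is injective, there are then no CT-structures at all.

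Otherwise the two vertices of each pair in $P$ have the same neighbours. The automorphism $\iota_u(z)$ negates $e_w,f_w$ when $w$ is adjacent to $u$ and fixes the other generators. So $\chi_i(z)$ negates $e_w,f_w$ when $p(w)$ is adjacent to $i$ and fixes the other generators. Hence $\chi_i(z)=\chi_j(z)$ for $\{i,j\}\in P$, our completion passes to the quotients, and Theorem~\ref{main} holds unchanged. This recovers the criterion for non-collapse in \cite{BHgroups}.
\end{remark}

\end{document}
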